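\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Av}{\mathbb E_{u\in F_N}}
\newcommand{\ud}{\overline{\mathrm d}}
\newcommand{\ld}{\underline{\mathrm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{A short proof of the polynomial ergodic theorem\\ for the affine group of a field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kousek's polynomial ergodic theorem for the affine group of a countable field. The original argument rests on an auxiliary ergodic theorem for polynomial translations, proved by induction on the degree. We replace it by one inequality, obtained by expanding a square, in which the polynomial plays no role.

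The proof needs no restriction on the characteristic and no additive invariance of the averaging sets. Consequently, the density theorem for $\{p(x)+y,xy\}$ and the colouring theorem for $\{x,p(x)+y,xy\}$ hold for all non-constant polynomials over all countable fields. This answers two questions of Kousek.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historic background}

Much of the Ramsey theory of sums and products grew out of a problem of Hindman.

\begin{question}\label{hindman}
If $\NN$ is partitioned into finitely many classes, must one of them contain a set of the form $\{x,y,x+y,xy\}$?
\end{question}

Moreira \cite{Mor} obtained the pattern $\{x,x+y,xy\}$, and a full solution is announced in the recent preprint \cite{OAI}. The analogous question was settled by Green and Sanders \cite{GS} for fields of large prime order, after work of Shkredov \cite{Shk}, and by Bowen and Sabok \cite{BS} for the rationals.

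The ergodic approach to such patterns in a countable field $K$ is due to Bergelson and Moreira \cite{BM}. As in their paper, countable means countably infinite. Let $K^*=K\setminus\{0\}$, and let $\mathcal A_K$ be the affine group of $K$, generated by the translations $A_t:x\mapsto x+t$, $t\in K$, and the dilations $M_u:x\mapsto ux$, $u\in K^*$. In a unitary representation of $\mathcal A_K$ we use the same letters for the corresponding operators, and we write $P$ for the orthogonal projection onto the $\mathcal A_K$-invariant vectors.

\begin{definition}
A sequence $(F_N)$ of non-empty finite subsets of $K^*$ is a multiplicative F\o lner sequence if $|F_N\cap bF_N|/|F_N|\to1$ for each $b\in K^*$. It is a double F\o lner sequence if also $|F_N\cap(t+F_N)|/|F_N|\to1$ for each $t\in K$.
\end{definition}

The next result was proved for $p(x)=x$ in \cite{BM}. The general case is the main theorem of Kousek \cite[Theorem 1.13]{Kou}, who calls a non-constant $p\in K[x]$ \emph{admissible} when $\operatorname{char}(K)=0$ or $\deg p<\operatorname{char}(K)$.

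\begin{theorem}[Kousek]\label{kousek}
Let $K$ be a countable field, $p\in K[x]$ admissible and $(F_N)$ a double F\o lner sequence. For every measure preserving action of $\mathcal A_K$ on a probability space $(X,\mu)$ and every $f\in L^2(X,\mu)$,
$$\frac1{|F_N|}\sum_{u\in F_N}M_uA_{-p(u)}f\longrightarrow Pf\quad\text{in }L^2(X,\mu).$$
\end{theorem}

Kousek deduced recurrence, density and colouring theorems from it, and asked whether the recurrence and colouring theorems remain true without admissibility \cite[Questions 3.6 and 3.7]{Kou}.

\subsection{Main results}

Our purpose is to give a simpler proof of Theorem \ref{kousek}. It proves the following stronger statement, which contains Theorem \ref{kousek} on taking $H=L^2(X,\mu)$.

\begin{theorem}\label{main}
Let $K$ be a countable field, $p\in K[x]$ any non-constant polynomial and $(F_N)$ a multiplicative F\o lner sequence. For every unitary representation of $\mathcal A_K$ on a Hilbert space $H$ and every $f\in H$,
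$$\frac1{|F_N|}\sum_{u\in F_N}M_uA_{-p(u)}f\longrightarrow Pf\quad\text{in norm}.$$
\end{theorem}

The only earlier proof of Theorem \ref{kousek} that we know is the one in \cite{Kou}. It splits off the translation-invariant part of $f$, and uses the mean ergodic theorems for $(K,+)$ and $K^*$ and the commutation of their limit projections. Its core is a mean ergodic theorem for the operators $A_{q(u)}$, with $q$ a polynomial \cite[Theorem 3.2]{Kou}. This is proved by induction on the degree, with an additive van der Corput argument at each step. A multiplicative van der Corput argument finishes the proof.

We keep only that last step. Writing $T_N$ for the averaging operators, we pass from $f$ to a weak limit $g$ of $T_N^*T_Nf$. Expanding one square shows that the translates of $g$ obey the same kind of bound as orthogonal vectors (Lemma \ref{key}). Cancellation along a polynomial then follows just because a polynomial of degree $d$ takes each value at most $d$ times. There is no induction, and no ergodic theorem or spectral theory is used. The omitted polynomial mean ergodic theorem is in fact false in the generality of Theorem \ref{main} (Remark \ref{false}).

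The combinatorial consequences extend in the same way. The next two theorems are \cite[Theorems 3.5 and 3.4]{Kou} with admissibility removed. In both, $K$ is a countable field, $p\in K[x]$ is non-constant and $(F_N)$ is a double F\o lner sequence. We write $\ud(E)$ and $\ld(E)$ for the upper and lower limits of $|E\cap F_N|/|F_N|$, and put
$$E(u)=(E-p(u))\cap(E/u)=\{v\in K:\{p(u)+v,uv\}\subset E\}.$$

\begin{theorem}\label{colour}
Every finite colouring of $K$ has a colour class $C$ with
$$\ud\big(\{u\in C\cap K^*:\ud(C(u))>0\}\big)>0.$$
In particular, $C$ contains $\{x,p(x)+y,xy\}$ for infinitely many $x,y\in K^*$.
\end{theorem}

\begin{theorem}\label{density}
If $E\subset K$ has $\ud(E)>0$, then for every $\epsilon>0$,
$$\ld\big(\{u\in K^*:\ud(E(u))>\ud(E)^2-\epsilon\}\big)>0.$$
\end{theorem}

Corollary \ref{recurrence} and Theorem \ref{colour} answer both of Kousek's questions positively. We do not treat the finite field results or the double ergodic theorem of \cite{Kou}.

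Several ideas in the proof are borrowed. Lemma \ref{vdc} is the multiplicative van der Corput step of \cite{BM} and \cite{Kou}. Replacing a function by a dual average is familiar from the work of Peluse and Prendiville \cite{PP}, and its weak limit form from Frantzikinakis \cite{Fra}. The use of the vectors $g-Ug$ goes back to F.~Riesz's proof of the mean ergodic theorem. Behind Lemma \ref{key} is the known fact that a $K^*$-invariant probability measure on the dual of $(K,+)$ is a combination of Haar measure and the point mass at the trivial character; see Bj\"orklund and Fish \cite[Section 1.2]{BF}, who generalise it considerably. We need only its trivial Fourier counterpart: a dilation-invariant function on $K$ is constant away from $0$.

\section{Preliminaries}

\subsection{The affine group and F\o lner sequences}

Translations commute with one another, and
\begin{equation}\label{comm}
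M_uA_t=A_{ut}M_u.
\end{equation}

We abbreviate $\frac1{|F_N|}\sum_{u\in F_N}$ to $\Av$. Let $(F_N)$ be a multiplicative F\o lner sequence. If $\varphi_N$ are uniformly bounded scalar or vector valued functions on $K^*$, the definition gives
\begin{equation}\label{folner}
\Av\varphi_N(ub)-\Av\varphi_N(u)\longrightarrow0\qquad\text{for each }b\in K^*.
\end{equation}
Also $|F_N|\to\infty$, because for any finite $B\subset K^*$ the inequality $\sum_{b\in B}|F_N\cap bF_N|\le|F_N|^2$ yields $\liminf|F_N|\ge|B|$.\footnote{In \cite{BM,Kou} double F\o lner sets may contain $0$, where $M_u$ is undefined. Their sizes tend to infinity by the additive form of this count, so deleting $0$ affects neither the F\o lner property nor any limit.}

\subsection{Hilbert space facts}

We use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{cs}
\norm{\Av a_u}^2\le\Av\norm{a_u}^2.
\end{equation}
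We also use that a bounded sequence in a Hilbert space has a weakly convergent subsequence, and that $\norm v\le\liminf\norm{v_N}$ when $v_N\to v$ weakly.

\section{Proof of Theorem \ref{main}}

Fix $K$, $p$, $(F_N)$ and $H$ as in Theorem \ref{main}, and let $d=\deg p\ge1$. The averaging operators and their adjoints are the contractions
$$T_N=\Av M_uA_{-p(u)},\qquad T_N^*=\Av A_{p(u)}M_{1/u}.$$
The first lemma uses no property of $p$.

\begin{lemma}\label{key}
Suppose that $\norm{w_N}\le1$ and $T_N^*w_N\to g$ weakly. Then every finitely supported real family $(c_t)_{t\in K}$ with $\sum_tc_t=0$ satisfies
$$\Big\Vert\sum_tc_tA_tg\Big\Vert^2\le2\sum_tc_t^2.$$
\end{lemma}

\begin{proof}
Put $S=\sum_tc_tA_t$ and $\gamma_N(t)=\Av\langle A_{ut}w_N,w_N\rangle$. Since $S$ commutes with the unitary $A_{p(u)}$, \eqref{cs} and \eqref{comm} give
$$\norm{ST_N^*w_N}^2\le\Av\norm{SM_{1/u}w_N}^2=\Av\Big\Vert\sum_tc_tA_{ut}w_N\Big\Vert^2=\sum_{s,t}c_sc_t\,\gamma_N(s-t).$$
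By \eqref{folner}, $\gamma_N(t)=\gamma_N(1)+o(1)$ for each $t\ne0$. As $\sum_{s\ne t}c_sc_t=-\sum_tc_t^2$, the last sum equals
$$\big(\gamma_N(0)-\gamma_N(1)\big)\sum_tc_t^2+o(1).$$
The lemma follows because $|\gamma_N|\le1$ and $ST_N^*w_N\to Sg$ weakly.
\end{proof}

The second lemma is the step retained from \cite{BM,Kou}.

\begin{lemma}\label{vdc}
If $h\in H$ and $\Av A_{q(u)}h\to0$ for every $q\in K[x]$ of degree $d$, then $T_Nh\to0$.
\end{lemma}

\begin{proof}
Put $a_u=M_uA_{-p(u)}h$. For $b,c\in K^*$, \eqref{comm} gives
$$\langle a_{ub},a_{uc}\rangle=\langle A_{q(u)}h,M_{c/b}h\rangle,\qquad q(x)=\tfrac cb\,p(cx)-p(bx).$$
If $b^{d+1}\ne c^{d+1}$, then $q$ has degree $d$, so $\Av\langle a_{ub},a_{uc}\rangle\to0$. Since $K$ is infinite, for any $n$ there are $b_1,\dots,b_n\in K^*$ with distinct $(d+1)$-th powers. By \eqref{folner} and \eqref{cs},
$$\limsup_{N\to\infty}\norm{T_Nh}^2\le\limsup_{N\to\infty}\Av\Big\Vert\frac1n\sum_{i=1}^na_{ub_i}\Big\Vert^2=\frac{\norm h^2}n.$$
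Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $T_NPf=Pf$, we may assume that $Pf=0$ and $\norm f\le1$. Suppose that $T_Nf\not\to0$. After passing to a subsequence of $(F_N)$, we have $\norm{T_Nf}\ge\epsilon>0$ for all $N$, and $T_N^*T_Nf$ converges weakly to some $g$. Thus
\begin{equation}\label{dual}
\langle g,h\rangle=\lim_{N\to\infty}\langle T_Nf,T_Nh\rangle\qquad\text{for all }h\in H.
\end{equation}
In particular $\langle g,f\rangle\ge\epsilon^2$. We show that $g$ is $\mathcal A_K$-invariant, which contradicts $Pf=0$. For a unitary $U$ we have $\norm{g-Ug}^2=2\operatorname{Re}\langle g,g-Ug\rangle$. So by \eqref{dual}, to prove $Ug=g$ it suffices to prove $T_N(g-Ug)\to0$.

\emph{Translations.} Let $s\in K$, and let $q\in K[x]$ have degree $d$. For a fixed $N$, let $\rho(t)$ be the proportion of $u\in F_N$ with $q(u)=t$, so that $0\le\rho(t)\le d/|F_N|$. The numbers $c_t=\rho(t)-\rho(t-s)$ satisfy $\sum_tc_t=0$, $\sum_t|c_t|\le2$ and $|c_t|\le d/|F_N|$. The inequality of Lemma \ref{key} holds for $g$ and all such coefficients, so
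$$\norm{\Av A_{q(u)}(g-A_sg)}^2=\Big\Vert\sum_tc_tA_tg\Big\Vert^2\le\frac{4d}{|F_N|}.$$
This tends to $0$. Lemma \ref{vdc} gives $T_N(g-A_sg)\to0$, and hence $A_sg=g$.

\emph{Dilations.} Let $b\in K^*$. All translations fix $g$, and by \eqref{comm} they also fix $M_bg$. Therefore
$$T_N(g-M_bg)=\Av(M_ug-M_{ub}g)\longrightarrow0$$
by \eqref{folner}, and hence $M_bg=g$.
\end{proof}

\begin{remark}\label{false}
Without admissibility, $\Av A_{q(u)}$ need not converge to the projection onto the translation-invariant vectors. In $K=\mathbb F_2(z)$ the squares form a proper additive subgroup, so some non-trivial additive character $\chi$ is trivial on them. The formulae $A_t\delta_x=\chi(t/x)\delta_x$ and $M_u\delta_x=\delta_{ux}$ define a unitary representation of $\mathcal A_K$ on $\ell^2(K^*)$. It has no non-zero translation-invariant vector, yet $A_{u^2}\delta_1=\delta_1$ for all $u$. The proof above is unaffected, since it needs cancellation along polynomials only for the vectors $g-A_sg$.
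\end{remark}

\section{Proofs of Theorems \ref{colour} and \ref{density}}

These deductions follow the correspondence principle and the colouring trick of \cite{BM}, as those in \cite{Kou} do. We include them for completeness. If $e\in H$ is an invariant unit vector, Theorem \ref{main} gives
\begin{equation}\label{lower}
\lim_{N\to\infty}\Av\langle A_{-p(u)}f,M_{1/u}f\rangle=\norm{Pf}^2\ge|\langle f,e\rangle|^2.
\end{equation}
The choice $f=1_B$, $e=1$ in $L^2(X,\mu)$ answers \cite[Question 3.6]{Kou}.

\begin{corollary}\label{recurrence}
Let $K$, $p$ and $(F_N)$ be as in Theorem \ref{main}. For every measure preserving action of $\mathcal A_K$ on a probability space $(X,\mu)$ and every measurable $B\subset X$,
$$\lim_{N\to\infty}\Av\,\mu(A_{-p(u)}B\cap M_{1/u}B)\ge\mu(B)^2.$$
\end{corollary}

From now on $(F_N)$ is a double F\o lner sequence. Given a non-principal ultrafilter $\omega$ on $\NN$, the formula $m(\varphi)=\lim_{N\to\omega}\Av\varphi(u)$ defines an $\mathcal A_K$-invariant mean on $\ell^\infty(K)$. We write $m(E)=m(1_E)$, so that $\ld(E)\le m(E)\le\ud(E)$.

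Let $H$ be the completion of $\ell^\infty(K)$, modulo null vectors, under $\langle\varphi,\psi\rangle=m(\varphi\overline\psi)$. Each $\tau\in\mathcal A_K$ acts unitarily on $H$ by $\varphi\mapsto\varphi\circ\tau^{-1}$, and $\langle A_{-p(u)}1_E,M_{1/u}1_E\rangle=m(E(u))$. For $E_1,\dots,E_k\subset K$, apply \eqref{lower} to the diagonal representation on $H^{\otimes k}$, with $f=1_{E_1}\otimes\dots\otimes1_{E_k}$ and $e=1\otimes\dots\otimes1$. We obtain
\begin{equation}\label{product}
\lim_{N\to\infty}\Av\prod_{j=1}^km(E_j(u))\ge\prod_{j=1}^km(E_j)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{density}]
Put $\delta=\ud(E)$ and choose $\omega$ so that $m(E)=\delta$. We may assume $\epsilon\le\delta^2$. Let $D=\{u\in K^*:m(E(u))>\delta^2-\epsilon\}$. Then $m(E(u))\le\delta^2-\epsilon+1_D(u)$ for all $u\in K^*$, so \eqref{product} with $k=1$ gives $\ld(D)\ge\epsilon$. Since $\ud(E(u))\ge m(E(u))$, the theorem follows.
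\end{proof}

\begin{proof}[Proof of Theorem \ref{colour}]
Take any $\omega$, and let $C_1,\dots,C_k$ be the colour classes of positive mean. Let $D$ be the set of $u\in K^*$ such that $m(C_j(u))>0$ for all $j\le k$. Since $\prod_jm(C_j(u))\le1_D(u)$, \eqref{product} gives $m(D)\ge\ld(D)>0$. The other colour classes have mean zero, so $m(D\cap C_j)>0$ for some $j\le k$. Hence $\ud(D\cap C_j)>0$, and every $u\in D\cap C_j$ has $\ud(C_j(u))>0$.
\end{proof}

\end{document}
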